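# A short proof of the Gaucher–Goubault embedding theorem for dihomotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher and Goubault obtain the category of dihomotopy types by inverting the spatial and temporal deformations of globular CW-complexes. Their main result is that this category has small hom-sets and that the globe functor embeds the ordinary homotopy category in it. We give a short, self-contained proof that uses no function spaces, adjoint functor theorem or model categories. The embedding is detected by a set-valued functor, which records the globes running from an initial state to a final state. The same functor shows that the embedding is full on isomorphisms but not full.

## 1. Introduction

Let glCW be the category of globular CW-complexes, and let Q: glCW → Ho(glCW) be its localization at the spatial and temporal equivalences, called S- and T-equivalences. Let Ho(CW) be the category of CW-complexes and homotopy classes of maps. Definitions are recalled in Section 2.

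**Theorem.**

**(A)** *The category Ho(glCW) has small hom-sets.*

**(B)** *The globe construction induces an embedding G: Ho(CW) → Ho(glCW), that is, a faithful functor which is injective on objects.*

**(C)** *Let X and Y be nonempty CW-complexes. Every isomorphism Glob X → Glob Y in Ho(glCW) is G(f) for a homotopy equivalence f. However, some morphism Glob X → Glob Y is not in the image of G.*

### Previous work

Parts (A) and (B) are Theorems 4.16 and 5.9 of Gaucher and Goubault [1]. In [2, Proposition 5.4] the embedding theorem is quoted in a second form: X and Y are homotopy equivalent if and only if their globes are dihomotopy equivalent. This form follows from (C).

The proof of (A) in [1] has three stages: a cylinder construction for S-equivalences, a cardinality estimate for T-equivalences, and a pushout of categories. It is adapted to more general complexes in [3].

The proof of (B) in [1, 5.2–5.8] obtains a right adjoint of Glob from the special adjoint functor theorem. It identifies this adjoint with a Kelleyfied path space, shows that the path space of Glob X is homotopy equivalent to X, and then uses exponential laws to classify maps between globes up to S-homotopy. It does not discuss whether distinct classes stay distinct when T-equivalences are inverted too. This needs an argument, because it fails for maps between general complexes (Example 4).

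Later, working with execution paths without pauses, Gaucher identified the S-localization with the homotopy category of flows [4]. He also proved that T-equivalences induce isomorphisms of the associated directed spaces [5, §9]. I know of no proof of (B) other than that of [1].

### What is new

The main new idea is the functor F_X of Proposition 3. It inverts both kinds of equivalence at once, and faithfulness follows by evaluating it on an identity map. It supplies the step about T-equivalences missing from [1]. It also gives (C), which appears to be new and shows that "embedding" cannot be strengthened to "full embedding".

The remaining steps are shortened. The path-space theory of [1, 5.2–5.8] is replaced by Lemma 1, which needs no compact generation or separation hypothesis. The three stages of (A) are replaced by one closure argument.

Several ideas are borrowed:

- From [1] come reading off a meridian at an interior time, the linear homotopy in Lemma 1, and bounding the cardinalities in a zigzag.
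- Lemma 2 is an elementary form of the result of [5] just mentioned.
- The closure argument is the usual Löwenheim–Skolem one.

No result of [1]–[5] is used. We use only basic facts on quotient maps and CW-complexes [7, Chapter 0 and Appendix], and the formal construction of a localization by zigzags [6, I.1].

## 2. Definitions

**Globes.** Put I = [0,1]. For a nonempty space X, the *globe* Glob X is X × I with X × {0} collapsed to a point ι and X × {1} collapsed to a point σ. It contains X × (0,1) as an open subspace. The *height* is h(x,s) = s, and the *meridians* are the paths s ↦ (x,s). A continuous map f induces (Glob f)(x,s) = (f(x),s).

**Globular CW-complexes.** A *globular CW-complex* Z is a CW-complex built from a discrete set Z⁰ of *states* by attaching, for n = 0, 1, 2, …, copies of the (n+1)-disc Glob Dⁿ to the n-skeleton. The boundary of this disc is Glob Sⁿ⁻¹, or {ι,σ} if n = 0. Each attaching map must send ι and σ to states, and meridians to non-constant execution paths of the n-skeleton. These paths are defined as follows.

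Let χ: Glob Dⁿ → Z be the characteristic map of a cell, and let x ∈ Dⁿ ∖ Sⁿ⁻¹. We call the path e(s) = χ(x,s) a *strand*, and e((0,1)) its *open arc*. By construction:

> (∗) Each strand begins and ends at a state and is injective on (0,1). Each point of Z ∖ Z⁰ lies on the open arc of exactly one strand, and no state lies on an open arc.

A *chain* is a sequence of k ≥ 1 strands, each beginning where the previous one ends. Its concatenation is a map e₁⋯eₖ: [0,k] → Z. A *non-constant execution path*, or *run* for short, is a path

(e₁⋯eₖ) ∘ ρ, where ρ: I → [0,k] is a continuous non-decreasing surjection.

This is [1, Definition 2.5] unwound. There, a path is cut at states into pieces that are non-decreasing in closed cells. A non-decreasing path in Glob Dⁿ stays on one meridian, and the image of that meridian is either a strand or, by induction, a run through lower cells. As in [1], runs may pause and complexes may be infinite or contain loops.

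A state is *initial* if no run ends at it, and *final* if no run begins at it. One can equally say "strand" for "run" here.

**Morphisms.** A *morphism* is a continuous map sending states to states and runs to runs. It suffices to check the second condition on strands, since runs are closed under concatenation and reparametrization.

For any nonempty space X, we give Glob X the states ι, σ and the meridians as strands, so that morphisms to and from it make sense. If X is a CW-complex, this is the structure of a globular CW-complex. Indeed, the usual cell structure of the suspension has characteristic maps Glob χ, for χ a characteristic map of X. These send boundary meridians to strands of lower cells.

**Equivalences.** An *S-homotopy* is a homotopy through morphisms. It is constant on states, since the states are discrete. We write [Z,Z′]_S for the set of S-homotopy classes. The product of a quotient map with the identity of I is a quotient map, so:

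> (1) S-homotopies (Glob X) × I → Z are the same thing as morphisms Glob(X × I) → Z.

An *S-equivalence* is a morphism with an inverse up to S-homotopy. A *T-equivalence* is a morphism that is a homeomorphism; its inverse need not preserve states. The *dihomotopy equivalences* of [1] are the composites of these, so inverting them is the same as inverting all S- and T-equivalences.

The localization Ho(glCW) exists formally in a larger universe [6]. It has the same objects as glCW, and its morphisms are represented by finite zigzags whose backward arrows are S- or T-equivalences. Every functor inverting these factors uniquely through Q.

**The empty space.** Glob ∅ is either empty or two discrete states, according to convention. It is not isomorphic in Ho(glCW) to another globe, because the other globes are nonempty and connected, and both kinds of equivalence preserve the underlying homotopy type. Also, there is at most one map from ∅ to a given space, or from that space to ∅. So there is nothing more to prove about ∅, and from now on X, Y and K are nonempty.

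## 3. The embedding

**Lemma 1.** *For all spaces X and Y, the assignment f ↦ Glob f induces a bijection [X,Y] → [Glob X, Glob Y]_S.*

*Proof.* By (1), the globe of a homotopy is an S-homotopy, so the assignment is well defined.

Let u: Glob X → Glob Y be a morphism. Every run of Glob Y is a reparametrized meridian, so there is a unique function ū: X → Y with

u(x,s) = (ū(x), hu(x,s)).

Given x₀, choose s₀ such that u(x₀,s₀) lies in the open set Y × (0,1). For x near x₀, the point u(x,s₀) also lies there, and ū(x) is its first coordinate. Hence ū is continuous.

Applying this to X × I and using (1), we see that S-homotopic morphisms give homotopic maps. If u = Glob f, then ū = f. Finally,

((x,r),s) ↦ (ū(x), (1−r)·hu(x,s) + rs)

is a morphism Glob(X × I) → Glob Y, and so an S-homotopy from u to Glob ū. ∎

**Lemma 2.** *A T-equivalence t: Z → Z′ restricts to a bijection on initial states and to a bijection on final states. If γ is a run of Z′ with both ends in t(Z⁰), then t⁻¹γ is a run of Z.*

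*Proof.* Identify the two spaces by t. Call the states of Z *old* and the other states of Z′ *new*.

Each strand e of Z is a run (e′₁⋯e′ₖ) ∘ ρ of Z′. Since e is injective on (0,1), the map ρ is a homeomorphism. Call the chain e′₁, …, e′ₖ the *block* of e. The block begins and ends at old states. The open arc of e is the disjoint union of the open arcs of the e′ᵢ and the k−1 junctions between them, which are therefore new states.

Now apply (∗) to Z and to Z′. It shows that every strand of Z′ occurs exactly once among all the blocks, and that every new state occurs exactly once as a junction. Consequently:

1. A strand of Z′ begins at an old state exactly when it is first in its block, and ends at an old state exactly when it is last.
2. Exactly one strand of Z′ enters each new state and exactly one leaves it. These two are consecutive in a block.

By the second fact, no new state is initial or final. By the first, an old state is initial, or final, in Z′ exactly when it is so in Z.

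A chain of Z′ between old states starts with the first strand of a block, and must then follow that block to its end. By induction it is a sequence of whole blocks. Since each ρ above is a homeomorphism, every run along this chain is a run of Z. ∎

Call a morphism u: Glob X → Z **complete** if u(ι) is initial and u(σ) is final. This depends only on the S-homotopy class [u]. Define a pointed set

F_X(Z) = { [u] : u is a complete morphism Glob X → Z } ⊔ {0}.

For a morphism g: Z → Z′, let F_X(g) fix 0, and put

F_X(g)[u] = [gu] if gu is complete, and F_X(g)[u] = 0 otherwise.

**Proposition 3.** *F_X is a functor from glCW to pointed sets, and it inverts all S- and T-equivalences.*

*Proof.* Morphisms send runs to runs. They therefore send non-initial states to non-initial states, and non-final states to non-final states. So if gu is not complete, neither is g′gu. This gives F_X(g′g) = F_X(g′)F_X(g), and identities are clearly preserved.

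S-homotopic morphisms induce the same map under F_X, so F_X inverts S-equivalences.

Let t: Z → Z′ be a T-equivalence and K any space. By Lemma 2, if u: Glob K → Z is complete, so is tu. Conversely, let v: Glob K → Z′ be complete. By Lemma 2, the continuous map t⁻¹v sends ι to an initial state, σ to a final state and meridians to runs, so it is a complete morphism.

Thus composition with t is a bijection on complete morphisms out of Glob K. The case K = X shows that F_X(t) is surjective. By (1), the case K = X × I shows that it is injective. ∎

Hence F_X factors through Q. We also write F_X for the induced functor on Ho(glCW).

**Proof of (B).** Let X be a CW-complex. The projection Glob(X × I) → Glob X is an S-equivalence by Lemma 1. The two end inclusions are sections of it, so Q identifies them. By (1), it follows that:

> (2) If u, v: Glob X → Z are S-homotopic, then Qu = Qv.

So G(X) = Glob X and G(f) = Q(Glob f) define a functor on Ho(CW). It is injective on objects, since X with its cells is recovered as the level h = 1/2 of Glob X.

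Suppose that G(f) = G(g) for maps f, g: X → Y. The morphisms Glob f and Glob g are complete, as is the identity of Glob X. Therefore

[Glob f] = F_X(G(f))[id] = F_X(G(g))[id] = [Glob g].

By Lemma 1, f and g are homotopic. ∎

## 4. Small hom-sets

**Proof of (A).** Fix globular CW-complexes A and B. Let 𝔠 be the cardinality of the continuum, and put κ = max(|A|, |B|, 𝔠). Consider a zigzag with terms A = Z₀, Z₁, …, Zₙ = B.

For each backward arrow, choose a witness that it is an equivalence: either its inverse homeomorphism, or an S-inverse together with two S-homotopies. Let Φ consist of the arrows of the zigzag, the chosen inverses, and all the stages H(–,r) of the chosen homotopies. This is a set of at most 𝔠 maps between the Zᵢ.

Let M be the smallest subset of the disjoint union of the Zᵢ that contains Z₀ and Zₙ and has the following property. Whenever z ∈ M, the set M contains

- the images of z under the maps in Φ defined at z, and
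- the closure of the open cell containing z.

Each point calls for at most 𝔠 further points, and M is reached after countably many rounds. So |M| ≤ κ.

Each Mᵢ = M ∩ Zᵢ is a subcomplex of Zᵢ. A run of Zᵢ lying in Mᵢ uses only strands of cells of Mᵢ. So Mᵢ is a globular CW-complex whose runs are exactly the runs of Zᵢ lying in it.

All the arrows and witnesses restrict to the Mᵢ. We obtain a zigzag from A to B whose backward arrows are again S- or T-equivalences. The inclusions Mᵢ → Zᵢ commute with the arrows and are identities at both ends, so the two zigzags represent the same morphism.

Thus every morphism A → B is represented by a zigzag of complexes with at most κ points. Up to isomorphism of the intermediate terms, these zigzags form a small set. ∎

The same proof applies if only the S-equivalences, or only the T-equivalences, are inverted. So it also gives Theorems 4.7 and 4.12 of [1].

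## 5. The image of the embedding

Let Lₖ be the interval [0,k], with the integers as states and the k unit intervals as strands. Thus L₁ is the globe of a point. Let j: L₁ → L₂ be the inclusion, and let d: L₁ → L₂ be the T-equivalence s ↦ 2s.

**Proof of (C).** We claim that for every ζ: Z → Z′ in Ho(glCW), and all complete morphisms u: Glob X → Z and v: Glob X → Z′,

F_X(ζ)[u] = [v] implies ζ ∘ Qu = Qv.

This holds for ζ = Qg by (2). It passes to inverses. It also passes to composites, because 0 is always sent to 0 and so no intermediate value can be 0. This proves the claim.

Take u = id. By Lemma 1 and (2), Qv lies in the image of G for every morphism v between globes. Since also F_X(G(f))[id] = [Glob f] ≠ 0, we obtain:

> (3) A morphism ζ: Glob X → Glob Y lies in the image of G if and only if F_X(ζ)[id] ≠ 0.

If ζ is an isomorphism, then F_X(ζ) is a bijection fixing 0, so ζ = G(f) for some f by (3). Likewise ζ⁻¹ = G(g). By faithfulness, f and g are homotopy inverse.

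Now choose a meridian m: L₁ → Glob Y, regard the height as a morphism h: Glob X → L₁, and put

ζ = Q(m) ∘ Q(d)⁻¹ ∘ Q(jh).

The state jh(σ) = 1 is not final in L₂, so jh is not complete. Hence F_X(ζ)[id] = 0, and ζ is not in the image of G by (3). ∎

Finally, here is why Lemma 1 alone does not prove (B).

**Example 4.** *Q identifies some morphisms that are not S-homotopic.* Let a, b: L₂ → L₃ be increasing homeomorphisms with a(1) = 1 and b(1) = 2. They are morphisms, and they are not S-homotopic because they differ on a state. But ad and bd are S-homotopic by linear interpolation, so Q(ad) = Q(bd) by (2). Since Qd is invertible, Qa = Qb.
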